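\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{On distinct consecutive differences and additive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-paragraph proof that $|A+B|\geq |A|(|B|/2)^{1/2}$ whenever
$A,B\subset\mathbb{R}$ are finite and $A$ has distinct consecutive
differences. It consists of one injection and the Cauchy--Schwarz
inequality.
\end{abstract}

\section{Introduction}

Throughout, $A=\{a_1<\cdots<a_k\}$ and $B$ are nonempty finite sets of real
numbers, and
\[
A+B=\{a+b : a\in A,\ b\in B\}
\]
is their \emph{sumset}. The \emph{consecutive differences} of $A$ are the
numbers
\[
d_i=a_{i+1}-a_i,\qquad 1\leq i<k.
\]
The set $A$ is \emph{convex} if they strictly increase, and it has
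\emph{distinct consecutive differences} if no two of them are equal. We
write $X\gg Y$ when $X\geq cY$ for an absolute constant $c>0$.

Erd\H{o}s conjectured that $|A+A|\geq |A|^{2-o(1)}$ for convex $A$.
Hegyv\'ari \cite{He} obtained the first superlinear bound, and Elekes,
Nathanson and Ruzsa \cite{ENR} reached $|A+B|\gg |A|^{3/2}$ for all $B$
with $|B|=|A|$. For $B=A$ larger exponents are known; see Schoen and
Shkredov \cite{SchSh} and, for more recent work, Cushman \cite{Cu}.

The exponent $3/2$ does not require the differences to increase. Ruzsa,
Shakan, Solymosi and Szemer\'edi \cite[Theorem 1]{RSSS} showed that
$|A+B|\gg|A||B|^{1/2}$ as soon as they are distinct, a result which first
appeared in Solymosi's preprint \cite{So1}. Our purpose is to give a
simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{main}
If $A$ has distinct consecutive differences, then for every $B$,
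\[
|A+B|\geq \frac{1}{\sqrt2}\,|A|\,|B|^{1/2}.
\]
For $|A|=|B|$ this reads $|A+B|\geq |A|^{3/2}/\sqrt2$.
\end{theorem}

We know of three earlier arguments. Solymosi \cite{So1} cuts $A+B$ into
blocks, estimates from both sides the number of pairs
$(a_i+b,a_{i+1}+b)$ that stay inside a block, and then chooses the number
of blocks. Balog, Granville and Solymosi \cite{BGS} optimize this choice,
and their proof already gives the constant $1/\sqrt2$ for large $|A|$. In
\cite{RSSS} the blocks are replaced by a threshold: pigeonholing shows that
most of the pairs enclose few elements of $A+B$, and such pairs are then
counted a second way. Ruzsa and Solymosi \cite{RS} draw the pairs as arcs
and apply the crossing number inequality.

The proof below has no blocks, threshold or drawing, and there is no
parameter to choose. The idea is this. Suppose that two translates of $A$
meet at a point, and follow each of them to its next element. The one that
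takes the shorter step lands strictly inside a gap of the other, and its
position in that gap tells us which step it took. So a given translate can
be the one with the longer step in at most $|A+B|$ meetings. On the other
hand, a small sumset forces many meetings.

The closest earlier idea is the observation that $a_i+d_j$ lies between
$a_i$ and $a_{i+1}$ when $d_j<d_i$. This ``squeezing'' is used in
\cite[Section 4]{RSSS} to show $|A+A-A|\gg|A|^2$, with the remark that it
hints at Theorem~\ref{main}, and it was developed for longer sums by
Hanson, Roche-Newton and Rudnev \cite{HRR}. What we add is that, applied at
a point where two translates meet, it produces an element of $A+B$ itself,
and so bounds the additive energy. Recovering $j$ from $d_j$ is common to
all the proofs above, and the plan of bounding an energy by a sumset before
applying Cauchy--Schwarz is familiar from Solymosi's sum-product estimate
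\cite{So2}.

The same injection handles repeated differences. The next statement
contains \cite[Theorem 2]{RSSS}, which is given there without proof. The
block argument of \cite[Section 3]{BGS} yields it with $|D|-1$ in place of
$|D|+1$.

\begin{theorem}\label{stat}
Let $A$ and $B$ be arbitrary, and let $D=\{d_1,\ldots,d_{k-1}\}$. Then
\[
|A+B|\geq \frac{1}{\sqrt2}\,(|D|+1)\,|B|^{1/2}.
\]
\end{theorem}

\section{Consecutive differences and energy}

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
Put $d_k=\infty$, and let $E(A,B)$ be the number of solutions of
\begin{equation}\label{meet}
a_i+b=a_j+b',\qquad 1\leq i,j\leq k,\quad b,b'\in B.
\end{equation}
Exactly $|A||B|$ solutions have $i=j$. Since $d_1,\ldots,d_k$ are distinct,
by symmetry half of the others have $d_j<d_i$, and in particular $j<k$. Map
each solution with $d_j<d_i$ to the pair $(b,x)$, where
$x=a_{j+1}+b'\in A+B$. By \eqref{meet},
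\[
x-b=a_i+d_j,\qquad 0<d_j<d_i,
\]
so $x-b\notin A$, and $a_i$ is the largest element of $A$ below $x-b$. Thus
$(b,x)$ determines $i$, then $d_j$, hence $j$, and finally $b'$. The map is
therefore injective, and as $x\notin A+b$,
\begin{equation}\label{energy}
E(A,B)\leq |A||B|+2|B|\bigl(|A+B|-|A|\bigr)\leq 2|B||A+B|.
\end{equation}
If $r(s)$ is the number of ways to write $s=a+b$ with $a\in A$ and
$b\in B$, then Cauchy--Schwarz gives
\[
|A|^2|B|^2=\Bigl(\sum_{s\in A+B}r(s)\Bigr)^2
\leq |A+B|\sum_s r(s)^2=|A+B|\,E(A,B)\leq 2|B||A+B|^2. \qedhere
\]
\end{proof}

\subsection*{Repeated consecutive differences}

\begin{proof}[Proof of Theorem \ref{stat}]
Again put $d_k=\infty$. Let $I$ consist of $k$ together with one index $i$
for each value $d_i\in D$, and let $A'=\{a_i:i\in I\}$, so that
$|A'|=|D|+1$. Apply the map above to the solutions of \eqref{meet} with
$i,j\in I$ and $d_j<d_i$. It is still injective, because $d_j$ determines
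$j$ within $I$. Hence
\[
E(A',B)\leq |A'||B|+2|B|\bigl(|A+B|-|A|\bigr)\leq 2|B||A+B|,
\]
and Cauchy--Schwarz gives
$|A'|^2|B|^2\leq |A'+B|\,E(A',B)\leq 2|B||A+B|^2$.
\end{proof}

\subsection*{Popular sums}

The quantity $E(A,B)$ is the \emph{additive energy} of $A$ and $B$. We have
not found the bound \eqref{energy} in the literature. It has the following
consequence, whose second part was proved up to a logarithmic factor by
Ruzsa and Solymosi \cite[Section 2.1]{RS} using crossing numbers.

\begin{corollary}
Suppose that $A$ has distinct consecutive differences. For every $t>0$, at
most $2|B||A+B|/t^2$ sums $s$ have $r(s)\geq t$. If moreover $|A|=|B|$,
then
\[
\sum_s r(s)^{3/2}\leq 2|A+B|^{3/2}.
\]
\end{corollary}

\begin{proof}
The first claim is immediate from \eqref{energy}. For the second, use
Cauchy--Schwarz, \eqref{energy} and Theorem~\ref{main} in turn:
\[
\Bigl(\sum_s r(s)^{3/2}\Bigr)^2\leq |A||B|\,E(A,B)
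\leq 2|A|^3|A+B|\leq 4|A+B|^3. \qedhere
\]
\end{proof}

\section{Constructions showing sharpness}

Only the constant in Theorem~\ref{main} can be improved. For $|A|=|B|$ this
follows from a construction of Ruzsa; see \cite{So1} and
\cite[Section 3]{RSSS}. If $B$ may be larger than $A$, the squares suffice.

\begin{example}
Take $A=\{1,4,\ldots,k^2\}$ and $B=\{1,2,\ldots,k^2\}$. Then
$|A+B|\leq 2k^2=2|A||B|^{1/2}$.
\end{example}

Whenever Theorem~\ref{main} is sharp up to a constant, so is
\eqref{energy}, by Cauchy--Schwarz. The next example, adapted from
\cite[Section 5]{RSSS}, shows that \eqref{energy} can also be sharp when
the energy has the largest possible order. In particular, distinct
consecutive differences alone do not force the energy to be small, which is
why $|A+B|$ appears in the bound.

\begin{example}
Let $h\geq 2$ and $N=2h$, and take
\[
B=\{jN:1\leq j\leq h\},\qquad A=B\cup\{j(N+1):1\leq j\leq h\}.
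\]
The consecutive differences of $A$ are $1,N-1,2,N-2,\ldots,h+1,h$, which
are distinct. Here
\[
E(A,B)\geq E(B,B)\geq \frac{h^4}{|B+B|}\geq \frac{h^3}{2},
\qquad\text{while}\qquad |B||A+B|\leq 2h^3.
\]
\end{example}

\end{document}
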